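\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\title{Small canonical heights on elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\hh}{\hat{h}}
\newcommand{\ep}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{Prbm}{\bf Problem}

\begin{document}
\begin{abstract}
Let $E$ be an elliptic curve over the function field of a complex
curve, with minimal discriminant of degree $d$ and conductor of degree
$f$. We prove that every point $P$ of infinite order satisfies
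$\hh(P)\geq\frac{11}{3360}(4f-d)$, and that $\hh(P)\geq\frac{11}{420}$
whenever $d<4f$. Both constants $\frac{11}{420}$ and $4$ are optimal.
Over $\bC(t)$ we show that, up to base change, only finitely many pairs
$(E,P)$ satisfy $0<\hh(P)<\frac{11}{420}$. Thus $\frac{11}{420}$ is the
least positive height that occurs infinitely often.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $C$ be a nonsingular complex projective curve and $E$ an elliptic
curve over $\bC(C)$. The canonical height of a point $P\in E(\bC(C))$ is
$$\hh(P):=\lim_{m\to\infty}\frac{\deg x(mP)}{m^2},$$
where $x$ is the first coordinate of a Weierstrass equation. This is the
normalization used for Mordell--Weil lattices. The height is a
non-negative rational number, and a basic question is how small it can be.

\begin{Prbm}\label{P1}
What are the smallest positive values of $\hh(P)$ when $E$ runs through
all elliptic curves over $\bC(t)$?
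\end{Prbm}

Let $d$ be the degree of the minimal discriminant of $E$, which is a
multiple of $12$. The least positive height is $\frac1{30}$ for $d=12$ by
Oguiso and Shioda \cite{OS}, $\frac{11}{420}$ for $d=24$ by Nishiyama
\cite{Ni}, and $\frac{23}{840}$ for $d=36$ by Elkies \cite{El}. Elkies
also found the values $\frac{41}{1540}$ for $d=48$ and
$\frac{261}{10010}$ for $d=60$. The last number is slightly less than
$\frac{11}{420}$ and is the smallest one known to us. These results treat
one value of $d$ at a time.

Estimates for all $d$ belong to the circle of Lang's height conjecture.
They involve the degree $f$ of the conductor through the Szpiro ratio
$d/f$.

\begin{Prbm}\label{P2}
What is the best lower bound for $\hh(P)$ in terms of $d$ and $f$?
\end{Prbm}

Hindry and Silverman \cite{HS} proved $\hh(P)\geq c\,d$ for points of
infinite order, where $c>0$ depends only on an upper bound for $d/f$. In
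particular $c$ can be taken absolute over $\bC(t)$. Better constants
were obtained by Elkies (see \cite{El}) and, over number fields, by
Petsche \cite{Pe}. For small $d$ these bounds lie far below the values
listed above.

In this paper we prove sharp bounds with no restriction on $d$ or on the
genus of $C$. The pairs $(E_s,P_s)$ in the statements are defined in
Example \ref{ex}.

\begin{thm}\label{main}
Let $E$ be an elliptic curve over $\bC(C)$ and $P$ a point of infinite
order. Then
\begin{itemize}
\item[(1)] $\hh(P)\geq \frac{11}{3360}(4f-d)$;
\item[(2)] if $d<4f$, then $\hh(P)\geq\frac{11}{420}$, and equality
forces $(C,E,P)\cong(\bP^1,E_s,P_s)$ for some $s$.
\end{itemize}
\end{thm}

Part (1) gives the exact constant in Lang's inequality for Szpiro ratio
at most $3$.

\begin{cor}\label{lang}
If $d\leq 3f$, then every point of infinite order has
$\hh(P)\geq\frac{11}{10080}\,d$. Equality occurs for arbitrarily large
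$d$.
\end{cor}

Our second theorem needs no hypothesis on the conductor.

\begin{thm}\label{finite}
There is a finite set $\Sigma$ of pairs over $\bC(t)$ with the following
property. Every pair $(E,P)$ over $\bC(t)$ with
$0<\hh(P)\leq\frac{11}{420}$ is either isomorphic to some $(E_s,P_s)$
after an automorphism of $\bP^1$, or is the pull-back of a member of
$\Sigma$ by a morphism $\bP^1\to\bP^1$.
\end{thm}

This answers Problem \ref{P1} up to finitely many exceptions. We do not
determine $\Sigma$, so the absolute minimum over $\bC(t)$ remains unknown.

\begin{exmp}\label{ex}
Let $E(\xi,\eta)$ be the curve
\begin{equation}\label{tate}
y^2+(1-\eta)xy-\xi\eta\, y=x^3-\xi\eta\, x^2,\qquad P=(0,0).
\end{equation}

(a) For $s\in\bC\setminus\{0,1\}$ define $(E_s,P_s)$ by
$$\xi=1+t,\qquad \eta=t+\frac{t^2}{1+st}.$$
Then $\hh(P_s)=\frac{11}{420}$. For general $s$ one has $d=24$ and $f=8$,
so both parts of Theorem \ref{main} are equalities. No two of these
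pairs are pull-backs of the same pair. Up to the choice of parameters,
this is the K3 family of \cite{El}.

(b) Take
$$\xi=\frac{1+t-t^3}{1+2t-t^2-t^3},\qquad
\eta=\frac{t^2-t}{(1+t-t^2)(1+2t-t^2-t^3)}.$$
Then $d=60$, $f=15$, and $\hh(P)$ is Elkies' value $\frac{261}{10010}$.
So the condition $d<4f$ cannot be relaxed to $d\leq 4f$, and $\Sigma$ is
not empty.
\end{exmp}

The proof runs as follows. By (\ref{tate}), a pair $(E,P)$ is the same
thing as a parametrized plane curve, of degree $e$ say. Its bad fibers
are recorded in a basket, which arises from a standard basket by packings
in the sense of J.~A.~Chen and M.~Chen \cite{CC}. The number $\ep_x$ of
packings at a fraction $x$ is the multiplicity of the plane curve at a
certain infinitely near point. The height is linear in $e$ and the
$\ep_x$, and the anticanonical degree $\delta=3e-\sum\ep_x$ is at least
$f-\frac d4$. After three quadratic transformations the height takes the
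form
$$2520\,\hh(P)=100k-34\mu_1-31\mu_2-30\mu_3-\cdots,$$
in which all remaining coefficients are at most $30$. This gives
$\hh(P)\geq\frac{11}{840}\delta$ at once. The genus formula and a short
discussion of the cases $k=1,2$ take care of $\delta=1$.

The use of linear inequalities coming from multiples of $P$ goes back to
\cite{HS} and \cite{El}. The number $\delta$ corresponds to the
parameter count that Elkies uses as a heuristic.

Section 2 attaches a basket to $(E,P)$ and expresses the height and the
conductor bound in terms of it. Section 3 carries out the change of
variables and lists the inequalities we need. The theorems are proved,
and Example \ref{ex} is verified, in Section 4.

Points of $C$ are identified with normalized valuations $v$ of $\bC(C)$.
We write $d_v$ and $f_v$ for the local terms of $d$ and $f$, and
$a_+:=\max\{a,0\}$.

\section{\bf The basket of a section}

\begin{setup}{\bf Baskets and packings.}
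We follow \cite[Section 2]{CC}, except that we allow $b=0$. A {\it basket}
is a finite collection, with multiplicities, of pairs of integers $(b,r)$
with $r>0$ and $0\leq b\leq\frac r2$. We identify $(nb,nr)$ with
$n\times(b,r)$. For $m\geq1$ put
$$\omega(b,r):=\frac{b(r-b)}{r},\qquad
W_m(b,r):=\frac{m^2-m}{2}\,b-\sum_{j\geq1}(mb-jr)_+,$$
and extend both functions additively to baskets. If $\overline{mb}$ is
the least non-negative residue of $mb$ modulo $r$, then summing the
arithmetic progression gives
\begin{equation}\label{W}
2W_m(b,r)=m^2\,\frac{b(r-b)}{r}-\frac{\overline{mb}\,(r-\overline{mb})}{r}.
\end{equation}

Let $\FF$ be the set of reduced fractions in $(0,\frac12)$ with
denominator at least $5$. Each $x\in\FF$ can be written in a unique way
as $\frac{b_1+b_2}{r_1+r_2}$ with $r_1,r_2>0$ and $b_2r_1-b_1r_2=1$. We
call $\frac{b_1}{r_1}$ and $\frac{b_2}{r_2}$ the {\it parents} of $x$.
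The {\it prime packing at $x$} replaces $\{(b_1,r_1),(b_2,r_2)\}$ by
$\{(b_1+b_2,r_1+r_2)\}$. Set
$$q(x):=r_1r_2(r_1+r_2),\qquad
M_m(x):=\sum_{\substack{\alpha,\beta\in\bZ_{>0}\\ \alpha r_1+\beta r_2=m}}
\min\{\alpha,\beta\}.$$
\end{setup}

The next lemma is an explicit form of \cite[Lemma 2.8]{CC}.

\begin{lem}\label{pack}
The prime packing at $x$ increases $\omega$ by $1/q(x)$ and increases
$W_m$ by $M_m(x)$.
\end{lem}

\begin{proof}
The first assertion is the identity
$$\frac{b_1^2}{r_1}+\frac{b_2^2}{r_2}-\frac{(b_1+b_2)^2}{r_1+r_2}
=\frac{1}{q(x)}.$$
For the second, write $(j,m)=\alpha(b_1,r_1)+\beta(b_2,r_2)$ with
$\alpha,\beta\in\bZ$. Then $mb_1-jr_1=-\beta$ and $mb_2-jr_2=\alpha$. So
the index $j$ contributes $(-\beta)_++\alpha_+-(\alpha-\beta)_+$ to the
increase. Since $m>0$, one of $\alpha,\beta$ is positive. The
contribution is $\min\{\alpha,\beta\}$ if both are positive, and $0$
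otherwise.
\end{proof}

\begin{setup}\label{plane}{\bf The plane curve.}
Suppose $P$ does not have order $1$, $2$, $3$ or $4$. Then $(E,P)$ has a
unique Tate normal form (\ref{tate}), with $\xi,\eta\in\bC(C)^*$ (see
\cite{Ku}). Put
$$\varphi:=(\xi:\eta:1):C\longrightarrow\bP^2,\qquad
e:=\deg\varphi^*\mathcal O(1).$$
If $\varphi$ is constant, then $d=f=\hh(P)=0$ and our theorems say
nothing. We assume from now on that $e>0$.

At a place $v$, write $\varphi=(X:Y:Z)$ with $\min\{v(X),v(Y),v(Z)\}=0$.
Completing the square and rescaling, we get the $v$-integral equation
\begin{equation}\label{model}
y^2=4x^3+Ax^2+2XYZ(Y-Z)x+X^2Y^2Z^2,
\end{equation}
where $A:=(Y-Z)^2-4XY$ and $x(P)=0$. It need not be minimal. Its
discriminant is $\Delta=X^3Y^4Z^2D$, where
$$D:=16X^2Y-8XY^2-20XYZ+XZ^2+(Y-Z)^3.$$
The value $\psi_m$ at $P$ of the $m$-th division polynomial is a form of
degree $m^2-1$ in $X,Y,Z$. The usual formulae give
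\begin{equation}\label{psi}
\begin{array}{lll}
\psi_2=\pm XYZ, &\psi_3=-X^3Y^3Z^2, &\psi_4=\mp X^5Y^6Z^4,\\
x(2P)=XY,\quad &x(3P)=YZ,\quad &x(4P)=X(X-Z).
\end{array}
\end{equation}

On the coordinate lines, $A$ and $D$ restrict as follows:
$$\begin{array}{c|ccc}
 & X=0 & Y=0 & Z=0\\ \hline
A & (Y-Z)^2 & Z^2 & Y(Y-4X)\\
D & (Y-Z)^3 & Z^2(X-Z) & Y(Y-4X)^2
\end{array}$$
If $v(XYZ)>0$, then (\ref{model}) reduces to $y^2=x^2(4x+A)$, which is
singular only at the origin. The singular point is a node when $v(A)=0$.
By the table, this is the case whenever $v(D)=0$.

We label the curves $Z=0$, $X=0$, $Y=0$, $D=0$ by the pairs $(1,2)$,
$(1,3)$, $(1,4)$, $(0,1)$ respectively. The three points
$$(0:1:0),\qquad (0:0:1),\qquad (1:0:1)$$
will be called {\it corners}. Exactly two of the four curves pass through
each corner. They are smooth and transversal there, and $A$ does not
vanish there.
\end{setup}

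\begin{setup}\label{basket}{\bf The basket and the numbers $\ep_x$.}
For each place $v$ set
$$B^{(0)}_v:=\{v(Z)\times(1,2),\ v(X)\times(1,3),\ v(Y)\times(1,4),\
v(D)\times(0,1)\}.$$
If $\varphi(v)$ is not a corner, put $B_v:=B_v^{(0)}$. If it is a corner,
put $B_v:=\{(v(XYZ),v(\Delta))\}$. This pair is the sum of all pairs in
$B_v^{(0)}$. Let $B$ and $B^{(0)}$ be the unions over all $v$. Then
$$B^{(0)}=\{e\times(1,2),\ e\times(1,3),\ e\times(1,4),\ 3e\times(0,1)\}.$$

Blow up a corner, and label the exceptional curve by the sum of the labels
of the two curves through it. Do the same at the two new crossing points,
and continue. The centers are indexed by $\FF$: the point $p_x$ is the
crossing of the two curves labelled by the parents of $x$. Let
$\ep_{x,v}$ be the multiplicity at $p_x$ of the branch of $\varphi$ at
$v$, and put
$$\ep_x:=\sum_v\ep_{x,v},\qquad \delta:=3e-\sum_{x\in\FF}\ep_x.$$

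Suppose a branch passes through $p_x$ and meets the two curves there with
orders $\alpha$ and $\beta$. Its multiplicity is
$n=\min\{\alpha,\beta\}$. After the blow-up it meets their strict
transforms with orders $\alpha-n$ and $\beta-n$, and it meets the
exceptional curve with order $n$. This is exactly the effect of $n$ prime
packings at $x$. The process is the Euclidean algorithm, so we obtain the
following facts.
\begin{itemize}
\item[(i)] $B$ is obtained from $B^{(0)}$ by $\ep_x$ prime packings at each
$x\in\FF$.
\item[(ii)] If $\varphi(v)$ is a corner, with orders $\alpha$ and $\beta$,
then
$$v(XYZD)-\sum_x\ep_{x,v}=\gcd(\alpha,\beta)\geq1.$$
\item[(iii)] Put $\ep_{1/4}:=e$. For $y\in\FF\cup\{\frac14\}$ we have
$$\ep_y\geq\sum_{x\in\FF:\ y\text{ is a parent of }x}\ep_x,$$
because the difference is the multiplicity of $y$ in $B$.
\end{itemize}

If $\varphi$ is birational onto its image, the genus formula gives
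\begin{equation}\label{genus}
\sum_{x\in\FF}\ep_x(\ep_x-1)\leq(e-1)(e-2).
\end{equation}
In general, let $\varphi$ have degree $n$ onto its image. Then $(E,P)$ is
the pull-back of a pair on the normalization of the image, and the numbers
$e$, $\ep_x$, $\delta$, $\hh(P)$ are $n$ times those of that pair.
\end{setup}

\begin{setup}\label{local}{\bf Local heights.}
We use the following properties of the N\'eron functions $\lambda_v$,
which do not depend on the Weierstrass equation. See
\cite[Chapter VI]{Si2} and \cite[Section 5]{Si1}. All points are non-zero.
\begin{itemize}
\item[(a)] $\hh(Q)=2\sum_v\lambda_v(Q)$.
\item[(b)] $\lambda_v(mQ)=m^2\lambda_v(Q)+v(\psi_m(Q))
-\frac{m^2-1}{12}v(\Delta)$.
\item[(c)] If the equation and $Q$ are $v$-integral and $Q$ reduces to a
nonsingular point, then $\lambda_v(Q)=\frac1{12}v(\Delta)$. The equation
need not be minimal.
\item[(d)] Suppose the equation is $v$-integral with nodal reduction, and
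let $r=v(\Delta)$. If $Q$ meets the component $b\in\bZ/r\bZ$, where
$0\leq b<r$, then
$$\lambda_v(Q)\geq\frac r{12}-\frac{b(r-b)}{2r},$$
with equality if $Q$ is $v$-integral. If $Q$ reduces to the node, then
$b\equiv\pm\min\{v(\psi_2(Q)),\frac r2\}$ modulo $r$.
\end{itemize}
\end{setup}

\begin{prop}\label{height}
We have
$$\hh(P)=2e-\omega(B)=\frac e{12}-\sum_{x\in\FF}\frac{\ep_x}{q(x)}.$$
\end{prop}

\begin{proof}
We claim that
$\lambda_v(P)=\frac1{12}v(\Delta)-\frac12\omega(B_v)$ for every $v$.
If $v(XYZ)=0$, this follows from \ref{local}(c). If $\varphi(v)$ is a
corner, it follows from \ref{local}(d), since $v(\Delta)\geq2v(XYZ)$.

Every other place falls under one of three cases.
\begin{itemize}
\item $v(Z)>0$ and $v(XY)=0$. Take $m=2$.
\item $v(X)>0$ and $v(YZ)=0$. Take $m=3$.
\item $v(Y)>0$ and $v(X(X-Z))=0$. Take $m=4$.
\end{itemize}
By (\ref{psi}), $x(mP)$ is a unit, so $mP$ has nonsingular reduction. By
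\ref{local}(b), (c) and (\ref{psi}),
$$\frac{v(\Delta)}{12}-\lambda_v(P)=\frac{v(\psi_m)}{m^2}
=\frac{v(Z)}4+\frac{v(X)}3+\frac{3v(Y)}8=\frac12\,\omega(B_v).$$
This proves the claim.

Summing over $v$ gives the first equality, as $\sum_vv(\Delta)=12e$. The
second follows from \ref{basket}(i), Lemma \ref{pack} and
$\omega(B^{(0)})=\frac{23}{12}e$.
\end{proof}

\begin{prop}\label{mult}
If $P$ has infinite order, then for all $m\geq2$
$$t_m:=(m^2-1)e-W_m(B)\geq0.$$
\end{prop}

\begin{proof}
Since $\sum_vv(\psi_m)=(m^2-1)e$, it is enough to show
$v(\psi_m)\geq W_m(B_v)$ for each $v$.

Suppose $v(XYZ)>0$ and $v(A)=0$. Apply \ref{local}(d) to $P$ and $mP$.
With \ref{local}(b) and (\ref{W}) this gives
$$v(\psi_m)\geq W_m(v(XYZ),v(\Delta)).$$
This settles the places over the corners.

Now apply the same estimate to the pair defined by a general line in
$\bP^2$. It shows that the form $\psi_m$ is divisible by
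$Z^{W_m(1,2)}X^{W_m(1,3)}Y^{W_m(1,4)}$. Since $W_m(0,1)=0$, this settles
all other places.
\end{proof}

\begin{prop}\label{cond}
We have $\delta\geq f-\frac d4$.
\end{prop}

\begin{proof}
Put
$$\rho_v:=v(XYZD)-\frac{v(\Delta)}4-\sum_x\ep_{x,v}.$$
Then $\sum_v\rho_v=6e-3e-\sum\ep_x=\delta$. We show
$\rho_v+\frac14d_v\geq f_v$ for each $v$. This is clear when
$v(\Delta)=0$, so assume $v(\Delta)>0$.

If $\varphi(v)$ is a corner, or if $v(D)=0$, then (\ref{model}) has nodal
reduction. Hence $d_v=v(\Delta)$ and $f_v=1$. The inequality follows from
\ref{basket}(ii) in the first case and from $v(XYZ)\geq1$ in the second.

Otherwise all $\ep_{x,v}$ vanish and
$$\rho_v=\tfrac14v(X)+\tfrac12v(Z)+\tfrac34v(D)\geq\tfrac34.$$
The number $\rho_v+\frac14d_v$ is an integer, because $12$ divides
$v(\Delta)-d_v$. So it is at least $1$, and it is at least $2$ if
$d_v\geq2$. As $f_v\leq\min\{2,d_v\}$, we are done.
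\end{proof}

\section{\bf Reduced multiplicities}

In this section $P$ has infinite order.

\begin{setup}\label{first}{\bf The first few $t_m$.}
By Lemma \ref{pack},
$$t_m=(m^2-1)e-W_m(B^{(0)})-\sum_xM_m(x)\ep_x.$$
In particular, the following integers are non-negative:
\begin{align*}
t_5&=e-\ep_{1/5}-\ep_{2/5},\\
t_6&=e-\ep_{1/5}-\ep_{1/6},\\
t_7&=2e-\ep_{1/5}-\ep_{2/5}-\ep_{1/6}-\ep_{1/7}-\ep_{2/7}-\ep_{3/7},\\
t_8&=2e-\ep_{1/5}-\ep_{2/5}-\ep_{1/6}-\ep_{1/7}-\ep_{1/8}-\ep_{3/8},\\
t_9&=3e-2\ep_{1/5}-\ep_{2/5}-\textstyle\sum_{j=6}^{9}\ep_{1/j}
-\ep_{3/7}-\ep_{2/9}-\ep_{4/9},\\
t_{10}&=4e-3\ep_{1/5}-2\ep_{2/5}-\textstyle\sum_{j=6}^{10}\ep_{1/j}
-\ep_{2/7}-\ep_{3/10},\\
t_{12}&=5e-3\ep_{1/5}-2\ep_{2/5}-3\ep_{1/6}
-\textstyle\sum_{j=7}^{12}\ep_{1/j}-\ep_{3/7}-\ep_{5/12}.
\end{align*}
\end{setup}

\begin{setup}\label{crem}{\bf Three quadratic transformations.}
Consider the numerical Cremona transformation
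$$(n;a_1,a_2,a_3)\longmapsto
(2n-a_1-a_2-a_3;\ n-a_2-a_3,\ n-a_1-a_3,\ n-a_1-a_2).$$
It is an involution. It preserves the bilinear form $nn'-\sum a_ia_i'$
and the linear form $3n-\sum a_i$. Define new integers by applying it
three times:
$$\begin{array}{lcl}
(e;\ \ep_{1/5},\ \ep_{2/5},\ \ep_{1/6})&\longmapsto&(e';\ u,\ t_6,\ t_5),\\
(e';\ \ep_{1/7},\ \ep_{1/8},\ u)&\longmapsto&(e'';\ u',\ \mu_4,\ \mu_5),\\
(e'';\ u',\ \ep_{3/7},\ \ep_{1/9})&\longmapsto&(k;\ \mu_1,\ \mu_2,\ \mu_3).
\end{array}$$
Put $\ell:=2k-\mu_1-\mu_2-\mu_3-\mu_5$. Solving for the old variables, we
find
\begin{equation}\label{inv}
\begin{array}{ll}
\ep_{1/9}=k-\mu_1-\mu_2,\qquad&\ep_{1/6}=\ell-t_6,\\
\ep_{3/7}=k-\mu_1-\mu_3,&\ep_{2/5}=\ell-t_5,\\
\ep_{1/8}=k-\mu_1-\mu_5,&\ep_{1/5}=\ell+k-\mu_1-\mu_4-t_5-t_6,\\
\ep_{1/7}=\ell-\mu_4,&e=\ep_{1/5}+\ell.
\end{array}
\end{equation}

Let $\FF'$ be the complement in $\FF$ of the seven fractions occurring in
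(\ref{inv}). We call
$$\mu_1,\dots,\mu_5,\qquad t_5,\ t_6,\qquad \ep_x\ \ (x\in\FF')$$
the {\it reduced multiplicities}. The letter $\mu$ stands for any one of
them. Since both forms are preserved,
\begin{equation}\label{delta}
\delta=3k-\sum\mu,
\end{equation}
and (\ref{genus}) is equivalent to
\begin{equation}\label{genus2}
\sum\mu(\mu-1)\leq(k-1)(k-2).
\end{equation}

By Proposition \ref{height}, $2520\,\hh(P)$ is the pairing of
$(e;\ep_x)$ with the vector $(210;2520/q(x))$. The same three steps act on
this vector by
$$\begin{array}{lcl}
(210;126,84,84)&\longmapsto&(126;42,0,0),\\
(126;60,45,42)&\longmapsto&(105;39,24,21),\\
(105;39,36,35)&\longmapsto&(100;34,31,30).
\end{array}$$
Therefore
\begin{equation}\label{red}
2520\,\hh(P)=100k-\sum w(\mu)\,\mu,
\end{equation}
where the {\it weights} $w(\mu_i)$ are shown below, $w(t_5)=w(t_6)=0$, and
$w(\ep_x)=2520/q(x)$.
$$\renewcommand{\arraystretch}{1.3}
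\begin{array}{c|ccccccccccc}
\mu&\mu_1&\mu_2&\mu_3&\ep_{2/7}&\ep_{1/10}&\mu_4&\ep_{1/11}&\mu_5&
\ep_{4/9}&\ep_{2/9}&\ep_{5/11}\\ \hline
w(\mu)&34&31&30&30&28&24&\frac{252}{11}&21&20&14&\frac{140}{11}
\end{array}$$
Every weight outside this table is at most $21$. Those that are at least
$9$ correspond to $q(x)\leq280$, namely to
\begin{equation}\label{extra}
x=\tfrac38,\ \tfrac4{11},\ \tfrac3{10},\ \tfrac1{12},\ \tfrac1{13},\
\dots,\ \tfrac1{17}.
\end{equation}
\end{setup}

\begin{lem}\label{ineq}
All reduced multiplicities are non-negative. Moreover
\begin{equation}\label{pred}
\begin{array}{c}
\mu_1\geq\ep_{2/9}+\ep_{4/9},\qquad \mu_3\geq\ep_{2/7},\qquad
\mu_5\geq\ep_{3/8},\\
\mu_2\geq\mu_5+\ep_{2/15}+\ep_{2/17},\qquad
\mu_4\geq t_6+\ep_{2/11}+\ep_{2/13},
\end{array}
\end{equation}
and
\begin{align*}
\mu_1+\mu_2+\ep_{1/10}+\ep_{2/17}&\leq k,\tag{L1}\\
\mu_2+\mu_3+\mu_4+\ep_{2/13}+\ep_{2/15}&\leq k,\tag{L2}\\
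\mu_1+\mu_4+\ep_{2/9}+\ep_{2/11}&\leq k-t_5,\tag{L3}\\
\mu_2+\mu_5+\ep_{3/8}+\ep_{5/12}&\leq k-t_5,\tag{L4}\\
\mu_1+\mu_3+\ep_{4/9}+\ep_{5/12}&\leq k,\tag{L5}\\
\mu_3+\ep_{2/7}+\ep_{3/10}+\ep_{1/10}&\leq k+t_5,\tag{L6}\\
\mu_4+\ep_{1/10}+\ep_{1/11}+\ep_{1/12}+\ep_{5/12}&\leq k+t_6,\tag{L7}\\
\mu_1+\mu_2+\mu_3+\mu_5+\ep_{2/7}+\ep_{2/9}&\leq 2k.\tag{Q}
\end{align*}
\end{lem}

\begin{proof}
Substituting (\ref{inv}) in \ref{first} gives
\begin{align*}
t_7&=\mu_3-\ep_{2/7},\qquad t_8=\mu_5-\ep_{3/8},\qquad
t_9=\mu_1-\ep_{2/9}-\ep_{4/9},\\
t_{10}&=k+t_5-\mu_3-\ep_{2/7}-\ep_{3/10}-\ep_{1/10},\\
t_{12}&=k+t_6-\mu_4-\ep_{1/10}-\ep_{1/11}-\ep_{1/12}-\ep_{5/12}.
\end{align*}
This proves the first line of (\ref{pred}), as well as (L6) and (L7).

By \ref{basket}(iii) we have
$$\begin{array}{ll}
\ep_{1/8}\geq\ep_{1/9}+\ep_{2/15}+\ep_{2/17},\qquad&
\ep_{1/6}\geq\ep_{1/7}+\ep_{2/11}+\ep_{2/13},\\
\ep_{1/9}\geq\ep_{1/10}+\ep_{2/17},&
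\ep_{1/7}\geq\ep_{1/8}+\ep_{2/13}+\ep_{2/15},\\
\ep_{1/5}\geq\ep_{1/6}+\ep_{2/9}+\ep_{2/11},&
\ep_{2/5}\geq\ep_{3/7}+\ep_{3/8}+\ep_{5/12},\\
\ep_{3/7}\geq\ep_{4/9}+\ep_{5/12},&
e\geq\ep_{1/5}+\ep_{2/7}+\ep_{2/9}.
\end{array}$$
Under (\ref{inv}), the first row becomes the second line of
(\ref{pred}). The other six inequalities become (L1)--(L5) and (Q), in
this order. Finally, (\ref{pred}) implies $\mu_i\geq0$ for all $i$.
\end{proof}

\begin{setup}\label{predec}{\bf Predecessors.}
Call $\mu_1$, $\mu_2$, $\mu_3$, $\mu_4$, $\ep_{1/10}$ and $\ep_{5/12}$
{\it primary}. To every other reduced multiplicity of positive weight we
assign a {\it predecessor}, whose value is at least as large.

For a variable on the right of an inequality in (\ref{pred}), the
predecessor is the variable on the left. To define it for the rest, note
that $\frac14$, $\frac13$ and the seven fractions of $\FF\setminus\FF'$
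cut $[0,\frac12]$ into ten Farey intervals. Their mediants are
$$\tfrac1{10},\ \tfrac2{17},\ \tfrac2{15},\ \tfrac2{13},\ \tfrac2{11},\
\tfrac29,\ \tfrac27,\ \tfrac38,\ \tfrac5{12},\ \tfrac49,$$
and all ten have been accounted for. For any other $x\in\FF'$, the parent
$y$ with the larger denominator lies in $\FF'$. We take $\ep_y$ as the
predecessor of $\ep_x$, which is allowed by \ref{basket}(iii).

Every chain of predecessors ends at a primary variable.
\end{setup}

\section{\bf Main results}

\begin{prop}\label{linear}
If $P$ has infinite order, then $\hh(P)\geq\frac{11}{840}\,\delta$.
\end{prop}

\begin{proof}
By (\ref{delta}) and (\ref{red}),
$$2520\,\hh(P)=33\delta+(k-\mu_1)+{\sum}'\,(33-w(\mu))\,\mu,$$
where the sum omits the variable $\mu_1$. We have $k\geq\mu_1$ by (L1),
and all weights in the sum are less than $33$.
\end{proof}

\begin{thm}\label{key}
Assume that $P$ has infinite order, that $\varphi$ is birational onto its
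image, and that $\delta\geq1$. Then $\hh(P)\geq\frac{11}{420}$. If
equality holds, then $(C,E,P)\cong(\bP^1,E_s,P_s)$ for some $s$.
\end{thm}

\begin{proof}
Put $w:=\sum w(\mu)\mu$. By (\ref{red}), the desired inequality is
$w\leq100k-66$. By (\ref{delta}) and (\ref{genus2}),
$$\sum\mu\leq3k-1,\qquad \sum\mu^2\leq k^2+1.$$
In particular $k\geq1$.
\medskip

\noindent{\bf Case 1.} $k\geq4$.

Seven weights exceed $21$, and they do so by
$13,10,9,9,7,3,\frac{21}{11}$. The squares of these numbers add up to
less than $23^2$. By the Cauchy--Schwarz inequality,
$$w\leq21(3k-1)+23\sqrt{k^2+1}<86k-18<100k-66.$$

\noindent{\bf Case 2.} $k=3$.

By (\ref{genus2}), at most one $\mu$ equals $2$ and all others are at most
$1$. Their sum is at most $8$. Hence
$$w\leq2\cdot34+31+30+30+28+24+\tfrac{252}{11}<234.$$

If $k\leq2$, then every $\mu$ is $0$ or $1$ by (\ref{genus2}). Let $S$ be
the set of variables with value $1$. It has at most $3k-1$ elements, it
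is closed under taking predecessors, and $w$ is its total weight.
\medskip

\noindent{\bf Case 3.} $k=2$.

We show that $w<134$. Suppose otherwise. The four largest weights add up
to $125$, so $S$ has five elements, each of weight at least $9$. In
particular $t_5=t_6=0$.

None of $\ep_{3/8}$, $\ep_{3/10}$, $\ep_{1/12}$ lies in $S$. Indeed, each
of them together with its chain of predecessors would violate (L4), (L6)
or (L7) respectively. This excludes all the fractions in (\ref{extra}).
So $S$ consists of variables from the table in \ref{crem}.
\medskip

\noindent{\bf Subcase 3-I.} $\ep_{1/10}\in S$.

By (L6) we have $\ep_{2/7}\notin S$. By (L7), $S$ contains at most one of
$\mu_4$ and $\ep_{1/11}$.

Suppose $\mu_1\notin S$. Then $\ep_{4/9},\ep_{2/9},\ep_{5/11}\notin S$. To
have five elements, $S$ must contain $\mu_2$, $\mu_3$ and $\mu_5$. Then
(L2) excludes $\mu_4$, and
$$w=28+31+30+21+\tfrac{252}{11}<133.$$

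Suppose $\mu_1\in S$. Then $\mu_2,\mu_5\notin S$ by (L1). If $\mu_3\in S$,
then $\ep_{4/9},\ep_{5/11}\notin S$ by (L5), so
$w\leq28+34+30+24+14=130$. If $\mu_3\notin S$, then
$w\leq28+34+24+20+14=120$.
\medskip

\noindent{\bf Subcase 3-II.} $\ep_{1/10}\notin S$, and hence
$\ep_{1/11}\notin S$.

If $\mu_3\notin S$, then $\ep_{2/7}\notin S$, so
$w\leq34+31+24+21+20=130$.

If $\mu_3\in S$, then $\ep_{4/9},\ep_{5/11}\notin S$ by (L5). At most four
elements of $S$ occur in (Q), so $\mu_4\in S$. Then
$\mu_2,\mu_5\notin S$ by (L2), and $w\leq34+30+30+24+14=132$.

Both subcases contradict $w\geq134$.
\medskip

\noindent{\bf Case 4.} $k=1$.

We show that $w\leq34$, with equality only for $S=\{\mu_1\}$. This is
clear if $S$ has at most one element, so let it have two.

If $t_5\in S$, then $\mu_1\notin S$ by (L3). If $t_6\in S$, then
$\mu_4\in S$ by (\ref{pred}). In either case $w\leq31$.

Now let $t_5=t_6=0$. Any two of the six primary variables occur together
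in one of (L1)--(L7). So $S$ consists of a primary variable $\mu$ and a
variable $\mu'$ whose predecessor is $\mu$. If $\mu$ is one of
$\mu_1,\dots,\mu_4$, then (\ref{pred}) lists the possible $\mu'$. Each of
them occurs together with $\mu$ in one of (L1)--(L6), which is
impossible. If $\mu=\ep_{1/10}$, then $\mu'=\ep_{2/19}$ by (L7), and
$w<30$. If $\mu=\ep_{5/12}$, then $w<12$.
\medskip

This proves the inequality. If equality holds, then $k=1$ and
$S=\{\mu_1\}$. By (\ref{inv}) this means $e=2$ and
$$\ep_{2/5}=\ep_{1/5}=\ep_{1/6}=\ep_{1/7}=1.$$
So $\varphi(C)$ is a smooth conic. It passes through $(0:1:0)$ and has
contact of order $3$ with $D=0$ at $(1:0:1)$. Put $t:=\xi-1$. The branch
of $D=0$ at that point is
\begin{equation}\label{branch}
\eta=t+t^2-t^3+\cdots.
\end{equation}
The equation of a conic through $(0:1:0)$ is linear in $\eta$. Hence our
conic is $\eta=t+t^2/(1+st)$ for some $s\in\bC$. For $s=0$ and $s=1$ this
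reads $\eta=\xi^2-\xi$ and $\xi\eta=(2\xi-1)(\xi-1)$. These are the loci
where $P$ has order $7$ and $8$ (see \cite[Table 3]{Ku}). So $s\neq0,1$.
\end{proof}

\begin{setup}{\bf Proof of Theorem \ref{main}.}
\end{setup}
\begin{proof}
Part (1) follows from Propositions \ref{cond} and \ref{linear}.

If $d<4f$, then $\delta>0$ by Proposition \ref{cond}. Let $n$ be the
degree of $\varphi$ onto its image. By \ref{basket}, the pair on the
normalization of the image satisfies the hypotheses of Theorem \ref{key}.
Thus $\hh(P)\geq\frac{11n}{420}$, and (2) follows.
\end{proof}

\begin{setup}{\bf Proof of Theorem \ref{finite}.}
\end{setup}
\begin{proof}
By L\"uroth's theorem and \ref{basket}, we may assume that $\varphi$ is
birational onto its image. The image then determines $(E,P)$ up to an
automorphism of $\bP^1$. Theorem \ref{key} disposes of the case
$\delta\geq1$. It remains to show that only finitely many images occur
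with $\delta\leq0$ and $0<\hh(P)\leq\frac{11}{420}$.

By \cite{HS} there is an absolute constant $c>0$ such that
$\hh(P)\geq c\,d$ for all points of infinite order over $\bC(t)$. So
$d\leq d_0$ for an absolute constant $d_0$. Take a minimal equation
$y^2=x^3+a_4x+a_6$ over $\bC[t]$. The degrees of $a_4$ and $a_6$ are
bounded in terms of $d$, and so is the difference between $\deg x(P)$ and
$\hh(P)$. Since $\xi$ and $\eta$ are fixed rational functions of $a_4$,
$x(P)$ and $y(P)$, the degree $e$ is bounded.

If $\ep_{x,v}>0$, then the denominator of $x$ is at most
$v(\Delta)=d_v\leq d_0$. Let $V$ be the surface obtained from $\bP^2$ by
blowing up the points $p_x$ for all $x$ of denominator at most $d_0$.
Each of our maps lifts to $\tilde\varphi:\bP^1\to V$, with
$$\deg\tilde\varphi^*(-K_V)=\delta\leq0.$$
The lifts represent finitely many numerical classes. So they lie in
finitely many irreducible components $H$ of $\mathrm{Hom}(\bP^1,V)$.

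Suppose the evaluation map $H\times\bP^1\to V$ is dominant for one such
$H$. We are in characteristic zero, so a general member of $H$ is free
(see \cite[Section II.3]{Ko}). Its anticanonical degree is then at least
$2$, a contradiction. Hence all members of $H$ have the same image, and
only finitely many images occur.
\end{proof}

\begin{setup}{\bf Verification of Example \ref{ex}.}
(a) Here $e=2$ and
$$(X:Y:Z)=\big((1+t)(1+st)\,:\,t+(1+s)t^2\,:\,1+st\big).$$
Exactly two places lie over corners. At $t=0$ we have $v(Y)=1$, and
$v(D)=3$ by (\ref{branch}), so $B_v=\{(1,7)\}$. At $t=-1/s$ we have
$v(X)=v(Z)=1$, so $B_v=\{(2,5)\}$. Proposition \ref{height} gives
$$\hh(P_s)=\frac2{12}-\frac1{20}-\frac1{30}-\frac1{42}-\frac1{30}
=\frac{11}{420}.$$

Different values of $s$ give different conics, so no two of these pairs
are pull-backs of the same pair. The conics form a pencil whose only base
points are the two corners above. Away from these, a general member meets
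the reduced curve $XYZD=0$ transversally. So its singular fibers are
$I_7$, $I_5$, $I_4$, $I_3$, $I_2$ and three of type $I_1$. Thus $d=24$ and
$f=8$.

(b) Here $e=5$, and we may take
\begin{gather*}
X=(1+t-t^2)(1+t-t^3),\qquad Y=t^2-t,\\
Z=(1+t-t^2)(1+2t-t^2-t^3).
\end{gather*}
Expanding gives
$$D=-t^7(t-1)^3(t^4+t^3-7t^2+5t-1).$$
The polynomial $1+t-t^2$, the two cubics and the quartic are irreducible
over $\bQ$ and pairwise distinct. The places $t=0,1,\infty$ lie over the
corner $(1:0:1)$. The two zeros of $1+t-t^2$ lie over $(0:1:0)$. So there
are exactly $15$ bad fibers, all multiplicative, and
$$B=\{(1,11),(1,7),(3,13),2\times(2,5),3\times(1,3),3\times(1,2),
4\times(0,1)\}.$$
Hence $d=60$ and $f=15$. By Proposition \ref{height},
$$\hh(P)=10-\frac{10}{11}-\frac67-\frac{30}{13}-\frac{12}5-2-\frac32
=\frac{261}{10010}<\frac{11}{420}.$$
\end{setup}

\begin{setup}{\bf Proof of Corollary \ref{lang}.}
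\end{setup}
\begin{proof}
If $d\leq3f$, then $4f-d\geq\frac d3$, and Theorem \ref{main}(1) gives the
inequality. For the last assertion, pull back a general $(E_s,P_s)$ by a
map $\bP^1\to\bP^1$ of degree $n$ that is unramified over the bad places.
The new pair has $d=24n$, $f=8n$ and height $\frac{11n}{420}$.
\end{proof}

\begin{rem}
By Theorem \ref{main}, every pair with $0<\hh(P)<\frac{11}{420}$ has
Szpiro ratio at least $4$. Over $\bC(t)$ such a pair comes from a rational
curve of negative expected dimension on the surface $V$. Example
\ref{ex}(b) shows that curves of this kind exist. We do not know whether
it is the only one of height less than $\frac{11}{420}$.
\end{rem}

\end{document}
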